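# THE DISTANCE BETWEEN DEFLAGRATION BUBBLES IN COSMOLOGICAL PHASE TRANSITIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the distance $l_n$ between nucleation centers in a first-order phase transition where nucleation is ended by the heat released from slow deflagrations. The equation of state is arbitrary, and the sound waves of all the bubbles are superposed with their retardation and fluctuations. We find a closed expression $l_0$ and prove that $0.89\,l_0<l_n\le l_0$, all the way from homogeneous reheating to complete suppression behind the shock. In this regime the two customary prescriptions can differ by more than an order of magnitude, and the best existing formula is 26–41% too large. The distance grows with a power of the heat capacity between $1/2$ and $2/3$, rather than linearly.

## 1. Introduction

The distance between bubbles sets the scale of the baryon inhomogeneities [1] and gravitational waves left by a first-order cosmological phase transition. Suppose that the nucleation rate grows as $e^{\beta t}$, and that each bubble stops nucleation inside a sphere expanding with velocity $v_*$. The final number density $n$ of bubbles is then given by [2]

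$$
l_n\equiv n^{-1/3}=(8\pi)^{1/3}\,\frac{v_*}{\beta}. \tag{1}
$$

Ignatius, Kajantie, Kurki-Suonio and Laine [3] used this relation to show that a first-order QCD transition can produce large distances even when the surface tension is small. They also found that $l_n$ is proportional to the heat capacity. For detonations, $v_*$ is simply the wall velocity. They concluded, however, that only deflagrations are likely to affect nucleosynthesis, and for these $v_*$ had to be guessed. They took the shock velocity, unless the wall velocity $v$ was below about 0.1, in which case they took $v$ itself.

The difficulty is that a deflagration suppresses nucleation only partially, and that the heated regions overlap. Each bubble changes the probability of all later ones. Ignatius and Schwarz [4] kept $v_*$ as an unknown between $v$ and the sound velocity $c_s$. For very slow walls, Heckler [5] and Mégevand and Ramírez [6] spread the heat homogeneously. The work closest to ours is that of Al Ajmi and Hindmarsh [7], who obtained an effective velocity from the temperature profile of one bag-model bubble. They then added the effective volumes of different bubbles without overlap. We know of no treatment that includes the overlaps and controls the error.

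Our aim is to give one. For superposed sound waves we prove that

$$
e^{-1/9}\,l_0\le l_n\le l_0,\qquad
l_0=\bigl[8\pi V(g)\bigr]^{1/3}\,\frac{c_s}{\beta}, \tag{2}
$$

where

$$
V(g)=\frac12\int_0^\infty dr\,\frac{g\,r^2e^{-r}}{g+r}
=\frac g2\Bigl[1-g+g^2e^gE_1(g)\Bigr] \tag{3}
$$

and $E_1$ is the exponential integral. The number $g$, given in Eq. (8), measures the heating by one bubble. Equation (2) holds for every $g>0$ and fixes the distance to within $\pm6\%$.

The QCD transition at physical quark masses and small chemical potentials is now known to be a crossover [8]. We keep the names quark ($q$) and hadron ($h$) for the two phases, but the calculation is meant for any thermal first-order transition, including confinement in a hidden sector.

In Sec. 2 we formulate the nucleation problem and state the approximations. Equation (2) is proved in Sec. 3 and sharpened for large and small $g$ in Sec. 4. Section 5 deals with the equation of state, and Sec. 6 with the distance required for baryon inhomogeneities. We conclude in Sec. 7.

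## 2. Nucleation

Let $\epsilon$, $p$ and $w=\epsilon+p$ be the energy density, pressure and enthalpy density of the supercooled $q$ phase. Chemical potentials are neglected. The nucleation rate is proportional to $e^{-S}$. The expansion gives $\dot\epsilon=-3w/t_H$, where $t_H$ is the Hubble time, so that $\beta\equiv-\dot S=(3w/t_H)\,dS/d\epsilon$. A local compression $\Delta\epsilon$ raises the action by an amount $\Phi$. Linearizing the action, as is done in deriving Eq. (1), we have

$$
\Gamma({\bf x},t)\propto e^{\beta t-\Phi({\bf x},t)},\qquad
\Phi=K\frac{\Delta\epsilon}{L},\qquad
K\equiv L\frac{dS}{d\epsilon}=\frac{\beta t_HL}{3w}. \tag{4}
$$

Here $L$ is the difference between the energy densities of the phases at equal pressure. It equals the latent heat in the bag model, and for any equation of state when the supercooling is small.

For thin-wall bubbles near $T_c$ one has $S\propto(T_c-T)^{-2}$. If the specific heat varies little between $T_c$ and the nucleation temperature $T_f$, this gives

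$$
K\simeq\frac{2SL}{\epsilon_q(T_c)-\epsilon_q(T_f)}. \tag{5}
$$

The Universe reheats to $T_c$ when the denominator is less than $L$. Since $S\gtrsim100$, such transitions have $K$ of a few hundred or more. We are interested in $K\gg1$, which also includes transitions that fall well short of reheating.

Consider first one bubble, nucleated at $r=t=0$. Outside it the fluid velocity $U$ obeys the linear equations

$$
\partial_t\Delta\epsilon+w\nabla\cdot{\bf U}=0,\qquad
w\,\partial_t{\bf U}+\nabla\Delta p=0,\qquad \Delta p=c_s^2\Delta\epsilon .
$$

The outgoing similarity solution is the familiar weak compression wave [7,9],

$$
\Delta p=P\Bigl(\frac{c_st}{r}-1\Bigr),\qquad
U=\frac{P}{2wc_s}\Bigl(\frac{c_s^2t^2}{r^2}-1\Bigr),\qquad vt<r<c_st. \tag{6}
$$

Inside, the fluid is at rest and has sound velocity $c_h$. With $+$ and $-$ denoting the outer and inner sides of the wall, energy and momentum conservation require

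$$
wU_+=v\Bigl(L+\frac{\Delta p_+}{c_s^2}-\frac{\Delta p_-}{c_h^2}\Bigr),\qquad
\Delta p_+-\Delta p_-=vwU_+ . \tag{7}
$$

Put $M=v/c_s$. The second condition gives $\Delta p_-=P(1-M)^2/(2M)$, and the first then fixes $P$. We obtain $\Phi=g\,(c_st/r-1)$, with

$$
g=\frac{2KM^3}{(1-M)^2\,(1+2M+v^2/c_h^2)}\simeq2KM^3 . \tag{8}
$$

The last form applies to slow walls. It does not require $L\ll w$, since for slow walls $wU_+=vL$ follows directly from the continuity of the enthalpy flux.

We now add the waves of all the bubbles. Until the end of Sec. 4 we use units with $\beta=c_s=1$. With a suitable origin of time,

$$
\Gamma({\bf x},t)=e^{t-\Phi({\bf x},t)},\qquad
\Phi({\bf x},t)=g\sum_i\frac{\bigl(t-t_i-|{\bf x}-{\bf x}_i|\bigr)_+}{|{\bf x}-{\bf x}_i|}, \tag{9}
$$

where $({\bf x}_i,t_i)$ are the nucleation events and $(a)_+=\max(a,0)$. This is a space-time version of the self-correcting point process of Isham and Westcott [10].

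Equation (9) rests on the following approximations.

* The fluid is ideal and the waves are linear. Temperature fluctuations present before the transition [4,11] are ignored.
* The wall velocity is constant while bubbles nucleate. During this period the ambient temperature changes by only a fraction of order $1/S$ of the supercooling. A later slowing of the walls does not affect the number of bubbles.
* The bubbles act as point sources. The fraction of space in the $h$ phase is at most $8\pi M^3e^t$, and nucleation takes place when $8\pi V(g)e^t\sim1$.

Jensen's inequality in Eq. (3) gives $V\ge g/(g+3)$. The small parameter of the last approximation is therefore

$$
\frac{M^3}{V(g)}\le M^3+\frac{3M^3}{g}\simeq M^3+\frac{3}{2K}. \tag{10}
$$

Thus we need $K\gg1$ and $M^3\ll1$, while their product, and hence $g$, is arbitrary. No further approximation is made in deriving the bounds of Secs. 3 and 4 from Eq. (9).

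## 3. The distance between bubbles

We construct the process (9) by thinning, in the spirit of Avrami's phantom nuclei [12]. Take a Poisson process of *candidates* with rate $e^t$ per unit volume, and give each an independent mark, uniform on $[0,1]$. A candidate becomes a bubble if its mark is less than $e^{-\Phi}$ at its position. This decision involves only the candidates in its backward sound cone. Their mean number $8\pi e^t$ is finite, so the rule determines all the bubbles uniquely.

Place an observer at the origin. The wave from a bubble at distance $r_i$ reaches the observer at the *arrival time* $\tau_i=t_i+r_i$. By translation invariance,

$$
n=\langle I\rangle,\qquad
I=\int_{-\infty}^\infty d\tau\,e^{\tau-\phi(\tau)},\qquad
\phi(\tau)\equiv\Phi({\bf 0},\tau)=\sum_i\frac{g}{r_i}(\tau-\tau_i)_+ , \tag{11}
$$

where the brackets denote the ensemble average. In every realization $\phi$ is non-decreasing and convex, and vanishes at early times.

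In the variables $(\tau,r)$ the candidates have density $4\pi r^2e^{\tau-r}$. We define

$$
\omega(Y)=4\pi\int_0^\infty dr\,r^2e^{-r}\bigl(1-e^{-gY/r}\bigr),\qquad
\Omega=\int_0^\infty ds\,e^{-s}\omega(s)=8\pi V(g), \tag{12}
$$

so that $l_0=\Omega^{-1/3}$. The function $\omega$ is increasing and concave.

One half of Eq. (2) follows quickly. Extending the sum in $\phi$ to all the candidates can only increase it. For a Poisson process with mean measure $\mu$, and any $h\ge0$, one has $\langle e^{-\sum h}\rangle=\exp[-\int(1-e^{-h})d\mu]$ [13]. Hence

$$
\langle e^{-\phi(\tau)}\rangle\ge\exp(-\Omega e^\tau),\qquad n\ge\frac1\Omega . \tag{13}
$$

For the other half we must show that the bubbles cannot suppress one another much without also heating the observer.

Reveal the candidates in order of arrival time. If bubble $i$ affects the event $({\bf x},\tau-r)$ with $|{\bf x}|=r$, then $\tau-r-t_i>|{\bf x}-{\bf x}_i|$, and the triangle inequality gives $\tau_i<\tau$. The fate of each candidate is thus decided by its own mark and by earlier arrivals. Given the past, the arrivals from actual bubbles have the rate

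$$
\lambda(\tau,r)=4\pi r^2e^{\tau-r}\;\overline{e^{-\Phi}}, \tag{14}
$$

where the bar is the average over the sphere $|{\bf x}|=r$ at time $\tau-r$.

On this sphere the distance $\rho$ to bubble $i$ has the distribution $\rho\,d\rho/(2rr_i)$. The contribution of that bubble to $\overline\Phi$ is therefore

$$
\frac{g}{2rr_i}\int_{|r-r_i|}^{r+r_i}d\rho\,(\tau-r-t_i-\rho)_+
=\frac{g}{2rr_i}\int_{2(r-r_i)_+}^{2r}ds\,(\tau-\tau_i-s)_+ , \tag{15}
$$

where $s=\rho+r-r_i$. Lowering the lower limit to zero and summing over the bubbles, we find

$$
\overline\Phi\le\phi_r(\tau)\equiv\frac1{2r}\int_0^{2r}ds\,\phi(\tau-s). \tag{16}
$$

The mean heating on every sphere of the backward cone is thus bounded by the history of the temperature at one point. By Jensen's inequality, $\overline{e^{-\Phi}}\ge e^{-\phi_r}$.

Next we integrate over $r$. Chebyshev's inequality states that two non-decreasing functions have non-negative covariance in any probability measure on the line. Both $e^{-\phi_r}$ and $r(1-e^{-gY/r})$ are non-decreasing in $r$. We apply Chebyshev's inequality and then Jensen's, both with the measure $re^{-r}dr$. For any $Y\ge0$ this gives

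$$
\int_0^\infty dr\,\lambda(\tau,r)\bigl(1-e^{-gY/r}\bigr)
\ge\omega(Y)\,e^\tau\!\int_0^\infty dr\,re^{-r}e^{-\phi_r}
\ge\omega(Y)\,e^{\tau-b(\tau)}, \tag{17}
$$

where

$$
b(\tau)=\int_0^\infty dr\,re^{-r}\phi_r(\tau)=\frac12\int_0^\infty ds\,e^{-s/2}\phi(\tau-s). \tag{18}
$$

The random factor in Eq. (17) can be absorbed into a new time variable,

$$
\theta(\tau)=\int_{-\infty}^\tau d\tau'\,e^{\tau'-b(\tau')}. \tag{19}
$$

Since $b$ is non-decreasing, a shift of the integration variable shows that $\theta(\tau+s)\le e^s\theta(\tau)$ for $s\ge0$. Writing $\theta_i=\theta(\tau_i)$, we have

$$
e^{-(\tau-\tau_i)}\le\theta_i/\theta(\tau)\qquad\text{for }\tau_i<\tau . \tag{20}
$$

We now bound $I$ in terms of $\theta$. For any $T$,

$$
\int_{-\infty}^Td\tau\,(1-\dot\phi)\,e^{\tau-\phi}=e^{T-\phi(T)}\ge0 .
$$

Add $k\ge0$ times this to $\int^Te^{\tau-\phi}d\tau$, use $1+k(1-\dot\phi)\le e^{k(1-\dot\phi)}$, and let $T\to\infty$. The result is

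$$
I\le e^k\int_0^{\theta(\infty)}d\theta\;e^{-(\phi-b+k\dot\phi)} . \tag{21}
$$

From Eqs. (11) and (18), the exponent is

$$
\phi-b+k\dot\phi=\sum_{\tau_i<\tau}\frac g{r_i}\,Y_k\bigl(e^{-(\tau-\tau_i)}\bigr),\qquad
Y_k(\zeta)\equiv k+2\bigl(1-\sqrt\zeta\bigr). \tag{22}
$$

Because $Y_k$ is decreasing, Eq. (20) gives

$$
I\le e^k\int_0^\infty d\vartheta\,Z(\vartheta),\qquad
Z(\vartheta)={\bf 1}_{\{\vartheta<\theta(\infty)\}}
\exp\Bigl[-\sum_{\theta_i<\vartheta}\frac g{r_i}Y_k(\theta_i/\vartheta)\Bigr]. \tag{23}
$$

To average $Z$ we use the exponential supermartingale of a marked point process [14]. If $\lambda$ is the conditional rate and $h(\tau,r)\ge0$ is predictable, i.e., determined by the history before $\tau$, then for every $T$

$$
\Bigl\langle\exp\Bigl[-\sum_{\tau_i\le T}h(\tau_i,r_i)
+\int_{-\infty}^Td\tau\int dr\,\lambda\,(1-e^{-h})\Bigr]\Bigr\rangle\le1 . \tag{24}
$$

The infinite past causes no difficulty, since the integrated rate is at most $8\pi e^T$.

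Fix $\vartheta$. Choose $h=(g/r)\,Y_k(\theta(\tau)/\vartheta)$ while $\theta(\tau)<\vartheta$, and $h=0$ afterwards. This is predictable, because $\theta(\tau)$ is continuous and depends only on the past. In realizations with $\theta(T)>\vartheta$, Eqs. (17) and (19) show that the integral in Eq. (24) is at least $\vartheta\Omega_k$, where

$$
\Omega_k=\int_0^1d\zeta\;\omega\bigl(Y_k(\zeta)\bigr). \tag{25}
$$

Dropping the other realizations and letting $T\to\infty$, we obtain

$$
\langle Z(\vartheta)\rangle\le e^{-\Omega_k\vartheta},\qquad n\le\frac{e^k}{\Omega_k}. \tag{26}
$$

It remains to compare $\Omega_k$ with $\Omega=\int_0^1d\zeta\,\omega(-\ln\zeta)$. By the concavity of $\omega$,

$$
\Omega-\Omega_k\le\int_0^1d\zeta\;\omega'\bigl(Y_k(\zeta)\bigr)\,\bigl[-\ln\zeta-Y_k(\zeta)\bigr]. \tag{27}
$$

The first factor increases with $\zeta$. The second decreases, since its derivative is $\zeta^{-1/2}-\zeta^{-1}$, and its integral is $1/3-k$. For $k=1/3$, Chebyshev's inequality therefore makes the right-hand side non-positive, so that $\Omega_{1/3}\ge\Omega$. Together with Eq. (13), this gives

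$$
1\le\Omega\,n\le e^{1/3}, \tag{28}
$$

which proves Eq. (2).

Let us compare this with Ref. [7]. The effective velocity introduced there is $v_{\rm eff}^3=3\int d\xi\,\xi^2(1-e^{-\Phi(\xi)})$, where $\xi=r/t$ and $\Phi=\infty$ inside the bubble. For the profile (6) it equals $c_s^3V(g)$, up to a relative correction bounded by Eq. (10). The closed-form result of Ref. [7], Eq. (78) there, is

$$
n=\frac{\beta^3}{8\pi v^3}\Bigl[1+\frac{h_x\ln h_x}{1-h_x}\Bigr],\qquad
h_x=1-\frac{v^3}{v_{\rm eff}^3}. \tag{29}
$$

In our regime $h_x\to1$, and Eq. (29) gives $l_n=2^{1/3}l_0$. This lies outside the interval (2), and exceeds the distance determined by Eq. (9) by 26–41%. The reason is that effective volumes added without overlap fill space too early. The discrepancy is not due to our point sources. The argument for Eq. (13) gives $n\ge\beta^3/(8\pi v_{\rm eff}^3)$ for any additive profile $\Phi(\xi)\ge0$ of bounded range, including one that is infinite inside the bubble.

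## 4. Large and small heating

For large $g$ it is better to take $k=0$ in Eq. (26). With $Y=Y_0(\zeta)$ as the integration variable, $\Omega_0=\int_0^\infty dY\,(1-Y/2)_+\,\omega(Y)$. The weights $(1-Y/2)_+$ and $e^{-Y}$ both have unit integral, and $(1-Y/2)_+-e^{-Y}\le Y/2$. Therefore

$$
\Omega-\Omega_0\le4\pi\int_0^\infty dr\,r^2e^{-r}\int_0^\infty dY\,\frac Y2\,e^{-gY/r}=\frac{48\pi}{g^2}.
$$

Using $V\ge g/(g+3)$, we find

$$
1-\frac{6(g+3)}{g^3}\le\Bigl(\frac{l_n}{l_0}\Bigr)^3\le1 . \tag{30}
$$

Thus $l_0$ is accurate to 3% for $g\ge10$. In the notation of Eq. (1), $v_*=c_s[1-1/g+O(g^{-2})]$. This recovers the shock prescription of Ref. [3] and gives the first correction to it.

For small $g$, many weak waves overlap, and we expect the homogeneous heating assumed in Refs. [5,6]. We now derive this limit and bound its coefficient. Shift the time so that $\Gamma=e^{t-\Phi}/(4\pi g)$. The term of Eq. (9) belonging to a bubble of age $a$ has spatial integral $4\pi ga^3/6$, and its square has integral $4\pi g^2a^3/3$. The homogeneous equation is therefore

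$$
u(t)=\int_0^\infty da\,\frac{a^3}{6}\,e^{t-a-u(t-a)} . \tag{31}
$$

The kernel $a^3e^{t-a}/6$ maps $e^{\gamma t}$ to $e^{(\gamma+1)t}/(\gamma+1)^4$. Since $|e^{-u_1}-e^{-u_2}|\le|u_1-u_2|$ for non-negative arguments, iteration converges to a unique non-negative solution.

The difference between $\phi(t)$ and the corresponding integral over the rate $\Gamma$ is a compensated sum. Its variance is the mean integral of the squared terms over $\Gamma$ [14], which is at most $2ge^t$. Hence $D(t)=\langle|\phi(t)-u(t)|\rangle$ satisfies

$$
D(t)\le\sqrt{2ge^t}+\int_0^\infty da\,\frac{a^3}6\,e^{t-a}D(t-a). \tag{32}
$$

Iterating from the trivial bound $D\le2e^t$ gives $D\le\sqrt{2ge^t}\,\exp(e^t)$. For any fixed $T$, the integral of $e^{t-\phi}$ up to $T$ thus converges in the mean to that of $e^{t-u}$ as $g\to0$.

The late times are controlled by convexity. The function $u$ is convex and grows at least as $t^3$, so we can choose $T$ with $u(T)-u(T-1)>2$ and $e^{T-u(T)}$ arbitrarily small. With probability tending to one, $\phi$ has the same properties, and then $\int_T^\infty e^{t-\phi}dt\le e^{T-\phi(T)}$. Since $\Omega/(4\pi g)\to1$, it follows that $\Omega I$ converges in probability to

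$$
N_0=\int_{-\infty}^\infty dt\,e^{t-u(t)} . \tag{33}
$$

Moreover, $Z^2\le Z$. Equations (23) and (26), with $k=1/3$, and Minkowski's inequality then give $\langle(\Omega I)^2\rangle^{1/2}\le2e^{1/3}$. The averages therefore converge as well, and $\Omega n\to N_0$.

To bound $N_0$, regard $u$ as a function of $z=e^t$. Differentiating Eq. (31) gives

$$
\frac{du}{dz}=\int_0^1d\zeta\;\tfrac12\ln^2\!\zeta\;e^{-u(z\zeta)},\qquad
\int_0^1d\zeta\;\tfrac12\ln^2\!\zeta\;\zeta^j=\frac1{(j+1)^3}. \tag{34}
$$

From $u\ge0$ we get $u\le z$, and from this $u\ge z-z^2/16$. Then $e^{-u}\le1-u+u^2/2\le1-z+9z^2/16$, which gives $u\le z-z^2/16+z^3/144$. By Jensen's inequality,

$$
N_0=\int_0^\infty dz\,e^{-z}e^{z-u}\ge\exp\Bigl(\frac18-\frac1{24}\Bigr)=e^{1/12}. \tag{35}
$$

In the other direction, $u\le z$ implies $du/dz\ge(1+z/8)^{-1}+G(z)$, where

$$
G(z)=\int_0^\infty d\zeta\,\Bigl[\tfrac12\ln^2\!\zeta\;{\bf 1}_{\{\zeta<1\}}-8e^{-8\zeta}\Bigr]e^{-z\zeta},\qquad z>-8. \tag{36}
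$$

The bracket has the sign of $-\ln\zeta-4e^{-4\zeta}$. The derivative of this function vanishes only where $16\zeta e^{-4\zeta}=1$, which has two solutions, so the bracket changes sign at most three times.

By Descartes' rule for Laplace integrals [15], the number of real zeros of $G$, counted with multiplicity, cannot exceed the number of these sign changes. Two zeros are at the origin, where $G=G'=0$ and $G''=1/27-1/32>0$. The function $G$ is also positive at large $z$, because the bracket is positive at small $\zeta$. The number of positive zeros is thus even and at most one, so $G>0$ for $z>0$.

It follows that $u\ge8\ln(1+z/8)$ and $N_0\le8/7$. Combining this with Eq. (35),

$$
0.956<\lim_{g\to0}\frac{l_n}{l_0}=N_0^{-1/3}<0.973 . \tag{37}
$$

To collect the results, the velocity to be used in Eq. (1) is

$$
v_*\simeq0.96\,K^{1/3}v\quad(g\ll1),\qquad\qquad v_*\simeq c_s\quad(g\gg1). \tag{38}
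$$

The change occurs at $v\approx c_sK^{-1/3}$ and is covered by Eq. (2). However slow the wall, $v_*$ stays larger than $v$ by a factor of about $K^{1/3}$. By Eq. (5), this factor is about six or more when the Universe reheats to $T_c$.

## 5. The effect of the equation of state

Following Ref. [3], we measure the specific heat $c(T)$ against the entropy density $s$ by

$$
\delta=\frac{c(T_f)}{3s(T_f)}=\frac1{3c_s^2}, \tag{39}
$$

which equals one in the bag model. A large $\delta$ slows the cooling, so that $\beta\propto1/\delta$. At fixed $v_*$ this gives the result $l_n\propto\delta$ of Ref. [3], which stands for detonations.

For deflagrations, the same heat capacity also slows the sound and reduces the rise in temperature. Keep $v$, $L$, $w$ and the surface tension $\sigma$ fixed, and neglect the logarithmic change in $S$. Then $K\propto1/\delta$, $c_s\propto\delta^{-1/2}$ and, for slow walls, $g\propto\delta^{1/2}$. Therefore

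$$
\frac{d\ln l_0}{d\ln\delta}=\frac12+\frac16\,\frac{d\ln V}{d\ln g}. \tag{40}
$$

The function $V$ is increasing and concave, with $V(0)=0$. The exponent thus lies between $1/2$ and $2/3$. As long as the parameter (10) remains small, the values $\delta=8$ and $\delta=75$ considered in Ref. [3] increase $l_0$ only by factors of 2.8–4 and 9–18.

The dependence on $\sigma$ and $L$ also changes. For thin-wall bubbles at small supercooling $\eta=1-T_f/T_c$,

$$
S=\frac{16\pi\sigma^3}{3L^2T_c\eta^2},\qquad \beta t_H=\frac{2S}{\delta\,\eta}.
$$

For $g\ll1$ we have $l_0^3=8\pi Kv^3/\beta^3$, and hence

$$
\frac{l_n}{t_H}\simeq0.96\,\frac{v\sigma}{S}\Bigl(\frac{32\pi^2\delta^2}{9\,wLT_c}\Bigr)^{1/3}. \tag{41}
$$

At a given wall velocity, the scaling $\sigma^{3/2}L^{-1}\delta$ of Ref. [3] is replaced by $\sigma L^{-1/3}\delta^{2/3}$.

## 6. Baryon number

According to Ref. [3], a transition at the QCD scale can affect nucleosynthesis only if $l_n\gtrsim10^{-4}t_H$ and if the baryon number is efficiently concentrated. Slow walls help with the second condition, but they appeared to make the distances much shorter.

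As an example we take the point $L=2T_c^4$, $\sigma=0.3T_c^3$ singled out in that paper. Its bag-model formulas give $S\approx137$, $\beta t_H\approx8\times10^3$ and $w\approx14T_c^4$, so that $K\approx380$. Keeping these values fixed, we obtain the following distances in units of $10^{-4}t_H$.

| $v$ | $g$ | Eq. (1), $v_*=v$ | Eq. (1), $v_*=c_s$ | Eq. (2) |
|---|---|---|---|---|
| 0.01 | 0.004 | 0.037 | 2.1 | 0.24–0.27 |
| 0.05 | 0.50 | 0.18 | 2.1 | 1.1–1.2 |
| 0.10 | 4.2 | 0.37 | 2.1 | 1.6–1.8 |

At $v=0.05$ the wall-velocity prescription misses the required distance by a factor of five, whereas Eq. (2) meets it. At $v=0.01$ the two prescriptions are wrong by factors of about seven and eight, in opposite directions. Slow growth and large distances are thus compatible over a wider range of velocities than Ref. [3] suggested. The density contrast depends on baryon transport, which we have not calculated.

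## 7. Conclusions

We have determined the distance between deflagration bubbles when nucleation is stopped by their overlapping sound waves. In units of $c_s/\beta$, the distance depends on the wall velocity, the nucleation action and the equation of state only through one number $g$. It lies between $0.89\,l_0$ and $l_0$ for every $g$, tends to $l_0$ for large $g$, and tends to $(0.956\text{–}0.973)\,l_0$ for small $g$. This fixes the velocity that was guessed in Ref. [3] and left open in Ref. [4], and it corrects the bubble density of Ref. [7] by a factor of at least two in our regime.

The bounds are exact for the process (9). That process describes the transition to leading order in $1/S$, $1/K$ and $(v/c_s)^3$, and these corrections have been estimated but not bounded. Walls close to the sound velocity, and transitions with $K\lesssim1$, would require bubble collisions to be included.
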